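\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\swapnumbers
\newtheorem{lemma}[subsection]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\cD}{\overline{\Delta}{}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\title[Fatou-Bieberbach domains far from being Runge]
{Fatou-Bieberbach domains which are far from being Runge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wold found a Fatou-Bieberbach domain in $\C^2$ which is not Runge. We
construct one on which only the entire functions can be approximated by
polynomials. We also show that every pseudoconvex domain in $\C^m$ can be
approximated from within by linear slices of Fatou-Bieberbach domains of
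higher dimension. For planar domains dimension three is enough, and this
gives Fatou-Bieberbach domains in $\C^3$ on which even rational
approximation fails.
\end{abstract}
\maketitle

\section{Introduction}

Answering a question of Rosay and Rudin \cite{RR}, Wold \cite{W1} proved that
there is a Fatou-Bieberbach domain in $\C^*\times\C$ which is Runge in
$\C^*\times\C$ but not in $\C^2$. We show that polynomial approximation on
such a domain can fail completely:

\begin{theorem}\label{hull}
There is a Fatou-Bieberbach domain $\Omega\subset\C^*\times\C$, Runge in
$\C^*\times\C$, such that every compact set in $\C^2$ lies in the polynomial
hull of a compact subset of $\Omega$. Hence a function in $\Oc(\Omega)$ is a
locally uniform limit of polynomials only if it extends to an entire function.
\end{theorem}

By a Fatou-Bieberbach domain we mean a domain $\Omega\subsetneq\C^n$
biholomorphic to $\C^n$. An open subset $\Omega$ of a complex manifold $X$ is
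Runge in $X$ if $\Oc(X)$ is dense in $\Oc(\Omega)$.

Wold noted that his domain still meets complex lines in sets with simply
connected components. His argument applies to every Fatou-Bieberbach domain
which is Runge in the complement of a hypersurface, and so to the domain in
Theorem \ref{hull}. In higher dimension this restriction disappears. A linear
slice of a Fatou-Bieberbach domain has to be pseudoconvex, and up to
approximation this is the only condition:

\begin{theorem}\label{slice}
Let $U\subset\C^m$ be a pseudoconvex domain and let $K\subset U$ be compact.
Assume that $m=1$ and $n\geq3$, or that $m\geq2$ and $n\geq3m+5$. Then there
is a Fatou-Bieberbach domain $\Omega\subset\C^n$ such that
$$
K\times\{0\}\ \subset\ \Omega\cap(\C^m\times\{0\})\ \subset\ U\times\{0\}.
$$
\end{theorem}

The slice is a closed submanifold of $\Omega$, so if $K$ is $\Oc(U)$-convex
then $K\times\{0\}$ is $\Oc(\Omega)$-convex, whatever its polynomial hull may
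be. For example, let $K$ be the unit circle, $U=\C^*$ and $n=3$. The function
$1/t$ on the slice extends to some $f\in\Oc(\Omega)$. Let $L\subset\Omega$ be
the image of a closed ball under a biholomorphism $\C^3\to\Omega$, so large
that it contains the circle. A polynomial without zeros on $L$ has winding
number zero on the circle, hence no zeros on the disk inside it. Rational
functions with poles off $L$ therefore have integral zero over the circle, and
they cannot approximate $f$ on $L$. In particular $L$ is not rationally convex.

The same method shows that, once variables are added, there is no Runge
condition at all on limits of injective entire maps. We write $\Delta$ for the
unit disk.

\begin{theorem}\label{stable}
Let $f:\Delta^m\to\C^m$ be any injective holomorphic map and let $n\geq2m+1$.
Then $f\times\id:\Delta^m\times\C^{n-m}\to\C^n$ is a locally uniform limit of
injective holomorphic maps $\C^n\to\C^n$.
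\end{theorem}

Wold's construction was developed by Boc Thaler and Forstneri\v c \cite{BF},
who exhausted $\C^n$ by non-Runge Fatou-Bieberbach domains. Recently Huang,
Kutzschebauch and Rong \cite{HKR} carried it over to Stein manifolds with the
density property; their domains are Runge in the complement of a hypersurface.
Simply connected slices in $\C^2$ were prescribed by Globevnik \cite{Gl} and
Wold \cite{W2}. We know of no earlier Fatou-Bieberbach domain with a multiply
connected linear slice of dimension one, or on which rational approximation
fails.

Some questions remain. We have not been able to decide whether Theorem
\ref{slice} holds for $m=1$, $n=2$, or whether the slice can always be made
equal to $U$. We do not claim that the bounds $3m+5$ and $2m+1$ are sharp, and
we do not know whether Theorem \ref{stable} holds for $n=m\geq2$.

\medskip

The proofs go as follows. For Theorem \ref{hull} we regard $\C^*\times\C$ also
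as a subset of a second plane, with coordinates $(1/z,w)$. From Wold's theorem
we get embedded balls which are polynomially convex in the second plane and
have large hulls in the first, and we put infinitely many of them into one
domain. For Theorems \ref{slice} and \ref{stable} we start with an embedding of
a polydisk which preserves the first coordinate $t$. It may be far from Runge,
but over the circle $|t|=1$ it is a limit of automorphisms. By gluing over
larger and larger annuli we extend it, approximately, to a basin of attraction
which is bounded over each disk $|t|\leq R$. The idea of using such a basin as
the source and gluing over an annulus is taken from recent work on Oka
manifolds by An, Du, Guo, Wang and Xie \cite{ADG}, who credit it to a preprint
of OpenAI; their maps are not required to be injective. Our initial embedding
for $m=1$ is modelled on Wermer's non-Runge polydisk \cite{We}.

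\medskip

We recall some tools. By Hurwitz's theorem, a locally uniform limit $F$ of
injective holomorphic maps $F_j$ from a domain in $\C^n$ to $\C^n$ is injective
unless its Jacobian vanishes identically. If $F$ is injective, each compact
subset of its image lies in the image of $F_j$ for large $j$, and
$F_j^{-1}\to F^{-1}$ there. So $F$ omits every point omitted by all $F_j$. The
basin of an attracting fixed point of an automorphism of $\C^n$ is Runge and
biholomorphic to $\C^n$ \cite{RR}.

By Anders\'en and Lempert \cite{AL}, a biholomorphism from a ball or polydisk
$P$ onto a Runge domain in $\C^n$, $n\geq2$, is a locally uniform limit of
automorphisms. Applying this to $H^{-1}\circ f$, where $H:\C^n\to\Omega$ is a
biholomorphism, we get:
\begin{itemize}
\item[$(*)$] If $\Omega\subset\C^n$ is biholomorphic to $\C^n$, and
$f:P\to\Omega$ is injective and holomorphic with $f(P)$ Runge in $\C^n$, then
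$f$ is a locally uniform limit of biholomorphisms $\C^n\to\Omega$.
\end{itemize}
We also use the approximation scheme of \cite{FR,Va}: if the vector fields
generating an isotopy of a compact set can be approximated near that set, at
each time, by Lie combinations of complete fields from a given family, then
the isotopy can be approximated by compositions of flows from that family.

We let $B_r$ and $\Delta_r$ denote the open ball and disk of radius $r$ about
the origin, and $|\cdot|$ the maximum norm.

\section{Construction of the sets $G$}

Let $X=\C^*\times\C$, with coordinates $(z,w)$, and put $u=1/z$. Let $\C^2_u$ be
the plane with coordinates $(u,w)$ and let $\ell=\{u=0\}$, so that
$X=\C^2_u\setminus\ell$. A compact set in $X$ will be called \emph{$u$-convex}
if it is polynomially convex in $\C^2_u$. A \emph{cell} is a $u$-convex set
$\phi(\overline B_r)$, where $\phi$ maps a neighborhood of $\overline B_r$
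injectively and holomorphically into $X$. The notation $\widehat G$ always
refers to the polynomial hull in the coordinates $(z,w)$.

\begin{lemma}\label{cell}
Given a cell $S$ and $R>0$, there are a cell $G$ with
$\cD_R^2\subset\widehat G$ and a polynomial $Q(u,w)$ such that $|Q-1|<1/4$ on
$S$ and $|Q|<1/4$ on $G$.
\end{lemma}

\begin{proof}
By \cite{W1} there is an injective holomorphic map $\phi:\C^2\to X$ whose image
is Runge in $X$ but not in $\C^2$. The sets $G_r=\phi(\overline B_r)$ are
$\Oc(X)$-convex. Some $\widehat G_r$ meets $\{z=0\}$, for otherwise $1/z$ could
be approximated by polynomials on every $G_r$ by the Oka-Weil theorem, and the
image would be Runge in $\C^2$. The set $G=G_{r+1}$ contains all small
translates of $G_r$, so $\widehat G$ has an interior point on $\{z=0\}$. After
a translation in $w$ and a dilation in $z$ we may assume that this point is
the origin and that $|z|\geq2$ on $G$.

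Now replace $G$ by its image under $(z,w)\mapsto(z,w+z^k)$. This map is an
automorphism of both $X$ and $\C^2$, and it fixes the origin. For large $k$ we
have $|u^kw-1|\leq1/2$ on the new set $G$, and hence on its polynomial hull in
$\C^2_u$. That hull therefore misses $\ell$, so every function in $\Oc(X)$ is
approximable on it by polynomials in $(u,w)$. Since $G$ is $\Oc(X)$-convex, the
hull equals $G$. Thus $G$ is a cell.

The maps $(z,w)\mapsto(\lambda z,\mu w)$ are linear in both coordinate systems.
Fix $\mu$ so large that the hull of the image of $G$ contains $\cD_R^2$ for all
large $\lambda$. Approximating $1/u$ on $S$ gives a polynomial $Q$, divisible
by $u$, with $|Q-1|<1/4$ on $S$. As $\lambda\to\infty$, the coordinate $u$
tends to zero on the image of $G$ while $w$ stays bounded. So $|Q|<1/4$ there
for large $\lambda$.
\end{proof}

\section{Proof of Theorem \ref{hull}}

\begin{lemma}\label{both}
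If $S$ and $G$ are as in Lemma \ref{cell}, then $S\cup G$ lies in a domain
$\Omega'\subset X$ which is biholomorphic to $\C^2$ and Runge in $\C^2_u$.
\end{lemma}

\begin{proof}
We use automorphisms of $\C^2_u$ which fix $\ell$ pointwise (compare
\cite{Va,HKR}). For $a\geq1$ and $b\geq0$ the fields
$$
u^a\partial_w,\qquad uw^b\partial_u,\qquad
u^aw^b(bu\partial_u-aw\partial_w)
$$
are complete and vanish on $\ell$, and
$$
[u^a\partial_w,uw^{b+1}\partial_u]
=u^aw^b\big((b+1)u\partial_u-aw\partial_w\big).
$$
So the Lie algebra they generate contains all polynomial fields divisible by
$u$. By the Oka-Weil theorem these approximate every holomorphic field near a
$u$-convex set. Consequently, an isotopy of injective holomorphic maps which
starts at the identity and moves a compact set through $u$-convex subsets of
$X$ can be approximated by automorphisms fixing $\ell$.

Applied to the contraction of a ball in $X$, this gives an automorphism fixing
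$\ell$ with an attracting fixed point in $X$. Its basin $\Omega_*$ is Runge in
$\C^2_u$, biholomorphic to $\C^2$, and disjoint from $\ell$.

If $\phi(\overline B_r)$ is a cell, then so is $\phi(\overline B_s)$ for
$0<s<r$, since $\phi^{-1}$ is approximable by polynomials. Shrink $S$ and $G$
within themselves in this way, until they lie in two small disjoint closed
balls in $X$. Then translate these balls inside $X$ into $\Omega_*$, keeping
them disjoint. At each time the two sets are mapped into disjoint disks by a
polynomial, first by $Q$ and later by a linear function, so their union is
$u$-convex by Kallin's lemma \cite{St}. We obtain an automorphism $\Psi$ fixing
$\ell$ with $\Psi(S\cup G)\subset\Omega_*$. Put $\Omega'=\Psi^{-1}(\Omega_*)$.
\end{proof}

\emph{Proof of Theorem \ref{hull}}: We work in $\C^2_u$, and construct
injective holomorphic maps $F_j:\C^2\to X$ with images Runge in $\C^2_u$. Let
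$F_1$ parametrize $\Omega_*$ and let $r_1=1$. Given $F_j$ and $r_j$, apply
Lemmas \ref{cell} and \ref{both} with $S=F_j(\overline B_{r_j+1})$ and $R=j$.
We get a cell $G_j$ and a domain $\Omega'\supset S\cup G_j$. By $(*)$ there is
a biholomorphism $F_{j+1}:\C^2\to\Omega'$ as close as we like to $F_j$ on
$\overline B_{r_j}$. Choose $r_{j+1}>r_j+1$ with
$G_j\subset F_{j+1}(B_{r_{j+1}})$.

If the errors decrease fast enough, the $F_j$ converge to an injective map $F$
whose image $\Omega$ contains every $G_j$. By Hurwitz's theorem
$\Omega\subset X$. On compact subsets of $\Omega$ the map $F^{-1}$ is the limit
of the $F_j^{-1}$, and so it is a limit of polynomial maps in $(u,w)$. Hence
$\Omega$ is Runge in $\C^2_u$, and therefore in $X$. Finally
$\cD_j^2\subset\widehat G_j$, so a sequence of polynomials in $(z,w)$ which
converges locally uniformly on $\Omega$ does so on all of $\C^2$.
$\hfill\square$

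\section{Construction of the set $E$ and gluing}

From now on $n=N+1$ with $N\geq2$, and points of $\C^n$ are written
$p=(t,\zeta)\in\C\times\C^N$.

\begin{lemma}\label{basin}
For each $r\in(0,1)$ there are a closed set $E\subset\C^n$ and a domain
$\Omega_0$ biholomorphic to $\C^n$ such that
\begin{itemize}
\item[(a)] $\cD_r^n\subset\Omega_0\subset E\subset
\{|\zeta|\leq\max(1,|t|)\}$,
\item[(b)] $E_R=E\cap\{|t|\leq R\}$ is compact and polynomially convex for all
$R\geq1$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $a>0$ so small that $c=1+2a$ satisfies $a+cr<1$, and consider the
automorphism
$$
H(t,\zeta)=(a\zeta_N,\ at+c\zeta_1^2,\ a\zeta_1+c\zeta_2^2,\ \dots,\
a\zeta_{N-1}+c\zeta_N^2).
$$
Let $\Omega_0$ be the basin of the origin, and let $E$ be the set of points
with bounded forward orbit. On $\cD_r^n$ we have $|H(p)|\leq(a+cr)|p|$, so
$\cD_r^n\subset\Omega_0$.

Write $H(p)=(t',\zeta')$. If $|\zeta|>\max(1,|t|)$, then
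$|\zeta'|\geq(1+a)|\zeta|$ and $|t'|\leq a|\zeta|$. So this region is forward
invariant and its orbits are unbounded, which proves (a). For $p\in E$ we have
$H(p)\in E$, hence $|H(p)|\leq\max(1,|t'|)\leq\max(1,|p|)$. It follows that
$E_R=\bigcap_{j\geq0}\{|H^j|\leq R\}$. This gives (b) and shows that $E$ is
closed.
\end{proof}

Call a holomorphic map \emph{fibered} if it preserves the coordinate $t$. Let
$D=\{|t|>1/2\}$, and let $\Gc$ be the group of fibered automorphisms of
$D\times\C^N$. We fix a set $Z$ which is either empty or the graph of a
holomorphic map $\sigma:D\to\C^N$ with $|\sigma(t)|>|t|$ for $|t|\geq1$. Note
that $Z$ misses $E\cap\{|t|\geq1\}$. Let $\Gc_Z$ be the subgroup of $\Gc$
fixing $Z$ pointwise.

An injective fibered map is \emph{admissible} at a compact set
$S\subset D\times\C^N$ if it is a uniform limit of elements of $\Gc_Z$ on some
neighborhood of $S$. If $F_1$ is admissible at $S$ and $F_2$ at $F_1(S)$, then
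$F_2\circ F_1$ is admissible at $S$. The next lemma is a case of
Anders\'en-Lempert theory with parameters \cite{Ku}.

\begin{lemma}\label{near}
Let $S$ be a compact $\Oc(D\times\C^N)$-convex set disjoint from $Z$, and let
$V$ be a neighborhood of $S$. Every fibered map $\gamma$ on $V$ which is
sufficiently close to the identity, uniformly on $V$, is admissible at $S$.
\end{lemma}

\begin{proof}
Choose a compact neighborhood $S'$ of $S$ and a compact
$\Oc(D\times\C^N)$-convex neighborhood $S''\subset\mathrm{int}\,V\setminus Z$
of $S'$. If $\gamma$ is close to the identity, the maps
$\gamma_\tau=(1-\tau)\id+\tau\gamma$, $\tau\in[0,1]$, send $S'$ into the
interior of $S''$ and have inverses near $S''$. The fields
$v_\tau=(\partial_\tau\gamma_\tau)\circ\gamma_\tau^{-1}$ are then holomorphic
near $S''$ and tangent to the fibers.

Put $\xi=\zeta-\sigma(t)$, or $\xi=\zeta$ if $Z=\emptyset$. By the Oka-Weil
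theorem, $v_\tau$ can be approximated on $S''$ by fields which are polynomial
in $\xi$ with coefficients in $\Oc(D)$. If $Z\neq\emptyset$ we can take them
without constant term, because $1=\sum h_i\xi_i$ near $S''$ for some
holomorphic $h_i$, by Cartan's Theorem B. Every homogeneous polynomial field on
$\C^N$ is a finite sum of complete homogeneous fields of the same degree
\cite{AL,FR}, and these remain complete when multiplied by functions of $t$. So
the approximating fields are sums of complete fields with flows in $\Gc_Z$, and
$\gamma$ is a uniform limit of elements of $\Gc_Z$ on $S'$.
\end{proof}

We will glue by means of Forstneri\v c's splitting lemma
\cite[Theorem 4.1]{Fo}, applied to the foliation $\{t=\mathrm{const}\}$. Let
$A,B\subset\C^n$ be compact sets such that $A$, $B$, $A\cap B$ and $A\cup B$
have bases of Stein neighborhoods, and
$\overline{A\setminus B}\cap\overline{B\setminus A}=\emptyset$. Let
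$\widetilde C$ be an open neighborhood of $A\cap B$. Then there are
neighborhoods $A'\supset A$ and $B'\supset B$ with the following property. For
every injective fibered map $\gamma$ on $\widetilde C$ close enough to the
identity, there are injective fibered maps $\alpha$ on $A'$ and $\beta$ on $B'$
with $\gamma\circ\alpha=\beta$ near $A\cap B$, and $\alpha,\beta$ tend
uniformly to the identity when $\gamma$ does.

\begin{lemma}\label{extend}
Let $F$ be an injective fibered map near $\cD^n$. Assume that for some
$\Theta\in\Gc$ the map $\Theta^{-1}\circ F$ is admissible at
$\Sigma=\partial\Delta\times\cD^N$. Let $\Omega_0$ be as in Lemma \ref{basin}.
Then $F$ can be approximated uniformly on $\Omega_0\cap\{|t|\leq1\}$ by
injective fibered maps $F':\Omega_0\to\C^n$ which omit
$\Theta(Z)\cap\{|t|\geq1\}$.
\end{lemma}

\begin{proof}
We construct injective fibered maps $F_j$ near $E_j$, $j=1,2,\dots$, such that
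\begin{itemize}
\item[(i)] $\Theta^{-1}\circ F_j$ is admissible at $E\cap\{|t|=j\}$,
\item[(ii)] $F_j(E\cap\{1\leq|t|\leq j\})$ misses $\Theta(Z)$,
\end{itemize}
and such that $F_{j+1}$ is as close as we like to $F_j$ on $E_j$. Since
$E_1\subset\cD^n$ we can take $F_1=F$. Here (ii) follows from (i) by Hurwitz's
theorem, because $\Sigma\cap Z=\emptyset$.

Suppose that $F_j$ is given. For small $\delta>0$ put
$$
A=E_j,\qquad B=E\cap\{j-\delta\leq|t|\leq j+1\}.
$$
Then $B\cap Z=\emptyset$, and $\Theta^{-1}\circ F_j$ is admissible at
$A\cap B$. The sets $A$ and $A\cup B=E_{j+1}$ are polynomially convex, the sets
$B$ and $A\cap B$ are $\Oc(D\times\C^N)$-convex, and the separation condition
holds. We can choose $\Phi\in\Theta\Gc_Z$ such that
$\gamma=\Phi^{-1}\circ F_j$ is arbitrarily close to the identity on a fixed
neighborhood of $A\cap B$. The splitting lemma gives
$F_j\circ\alpha=\Phi\circ\beta$ near $A\cap B$. So we may define
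$$
F_{j+1}=F_j\circ\alpha\ \text{ near }A,\qquad
F_{j+1}=\Phi\circ\beta\ \text{ near }B.
$$
This map is fibered and locally biholomorphic. Two points of $E_{j+1}$ with the
same image have the same coordinate $t$, so they both lie in $A$ or both in
$B$, and hence they coincide. Thus $F_{j+1}$ is injective on $E_{j+1}$, and so
on a neighborhood.

The neighborhoods $A'$ and $B'$ do not depend on $\Phi$. If $\gamma$ is close
enough to the identity, then $F_{j+1}$ is close to $F_j$ on $E_j$, the set
$\beta(B)$ misses $Z$, and $\beta$ is admissible at $E\cap\{|t|=j+1\}$ by Lemma
\ref{near}. Since $\Theta^{-1}\circ\Phi\in\Gc_Z$, we get (i) and (ii) for
$j+1$.

If the errors have a small sum, the $F_j$ converge locally uniformly on
$\Omega_0$ to a map $F'$ which is close to $F$ on $\Omega_0\cap\{|t|\leq1\}$.
In particular its Jacobian at the origin is nonzero. Hurwitz's theorem and (ii)
give the remaining claims.
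\end{proof}

We will verify the hypothesis of Lemma \ref{extend} for thin tubes. Write
$\zeta=(y,\nu)\in\C^d\times\C^{N-d}$, where $1\leq d<N$, and assume that
$Z\subset\{\nu=0\}$. Put
$$
M=\cD\times\cD^d\times\{0\},\qquad M_0=\partial\Delta\times\cD^d\times\{0\}.
$$

\begin{lemma}\label{tube}
Let $F$ be an injective fibered map near $M$. Assume that there are
$\Theta\in\Gc$ and a map $\Lambda$, admissible at $M_0$, such that
$F=\Theta\circ\Lambda$ on $\{\nu=0\}$ near $M_0$. Then for small $\epsilon>0$
the map $F_\epsilon(t,y,\nu)=F(t,y,\epsilon\nu)$ satisfies the hypothesis of
Lemma \ref{extend}, with the same $\Theta$.
\end{lemma}

\begin{proof}
Near $M_0$ the map $\Lambda^{-1}\circ\Theta^{-1}\circ F$ fixes $\{\nu=0\}$
pointwise, so it has the form
$$
(t,y,\nu)\mapsto\big(t,\ y+O(|\nu|),\ a(t,y)\nu+O(|\nu|^2)\big).
$$
Here $a$ is a holomorphic map into $GL_{N-d}(\C)$, defined on a product $W$ of
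an annulus around $\partial\Delta$ and a polydisk containing $\cD^d$. Put
$L_\epsilon(t,y,\nu)=(t,y,\epsilon a(t,y)\nu)$. Near $\Sigma$ we then have
$$
\Theta^{-1}\circ F_\epsilon=\Lambda\circ L_\epsilon\circ\gamma_\epsilon,
$$
where $\gamma_\epsilon\to\id$ uniformly on a fixed neighborhood of $\Sigma$ as
$\epsilon\to0$. By Lemma \ref{near}, $\gamma_\epsilon$ is admissible at
$\Sigma$ for small $\epsilon$.

The domain $W$ is Runge in $D\times\C^d$, and the inclusion is a homotopy
equivalence. By Grauert's Oka principle \cite{Fo2}, $a$ is a locally uniform
limit of holomorphic maps $D\times\C^d\to GL_{N-d}(\C)$. The corresponding maps
linear in $\nu$ belong to $\Gc_Z$, so $L_\epsilon$ is admissible at
$\gamma_\epsilon(\Sigma)$. Finally, $L_\epsilon(\gamma_\epsilon(\Sigma))$ lies
in any given neighborhood of $M_0$ when $\epsilon$ is small, so $\Lambda$ is
admissible there.
\end{proof}

\begin{lemma}\label{core}
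Let $\widetilde g(t,y)=(t,g(t,y))$, where $g$ maps a neighborhood of
$\cD^{1+d}$ holomorphically into $\C^N$ and each $g(t,\cdot)$ is an injective
immersion. Assume that $\widetilde g(t,y)=\Theta(\Lambda(t,y,0))$ near
$\partial\Delta\times\cD^d$, where $\Theta\in\Gc$ and $\Lambda$ is admissible
at $M_0$. Let $K\subset\widetilde g(\Delta^{1+d})$ be compact, and let
$V\supset\widetilde g(\cD^{1+d})$ be open. Then there is a Fatou-Bieberbach
domain $\Omega\subset\C^n$ with
$$
K\subset\Omega,\qquad \Omega\cap\{|t|\leq1\}\subset V,\qquad
\Omega\cap\Theta(Z)\cap\{|t|\geq1\}=\emptyset.
$$
\end{lemma}

\begin{proof}
Over a polydisk containing $\cD^{1+d}$, the image of $\partial_yg$ has a
trivial holomorphic complement in $\C^N$. Let the columns of $b(t,y)$ be a
frame for it, and put $F(t,y,\nu)=(t,g(t,y)+b(t,y)\nu)$. This map is injective
on $M$ and locally biholomorphic there, hence injective near $M$. Fix
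$\epsilon$ so small that Lemma \ref{tube} applies and
$F_\epsilon(\cD^n)\subset V$. Choose $r<1$ with
$K\subset F_\epsilon(\Delta_r^n)$. Let $F'$ be a sufficiently close
approximation of $F_\epsilon$ given by Lemma \ref{extend}, and put
$\Omega=F'(\Omega_0)$. The three properties follow, and $\Omega\neq\C^n$ since
$\Omega\cap\{|t|\leq1\}$ is bounded.
\end{proof}

\section{Proofs of Theorems \ref{slice} and \ref{stable}}

By taking products with $\C$, it is enough to prove each theorem for one value
of $n$ not exceeding the stated bound.

\medskip

\emph{Proof of Theorem \ref{slice} for $m=1$}: Take $N=2$ and $d=1$, and let
the line be the $t$-axis. After shrinking $U$ and making an affine change of
$t$, we may assume that $0\in U\subset\{|t|<1/2\}$. By Runge's theorem on the
Riemann sphere there is a rational function $\psi_0$ with $|\psi_0|<1/2$ on $K$
and $2<|\psi_0|<4$ outside $U$. For large $k$, the function $\psi=t\psi_0^k$
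satisfies
$$
|\psi|<1\ \text{ on }K,\qquad |\psi|>\max(1,|t|)\ \text{ on }\C\setminus U,
$$
and its finite poles lie in $U$. Write $\psi=q/p$ with coprime polynomials, and
put
$$
h(t,y)=p(t)y-q(t),\qquad g(t,y)=\big(h(t,y),\,y\,h(t,y)\big).
$$
If $p(t)\neq0$, the first component of $g(t,\cdot)$ is affine and nonconstant.
If $p(t)=0$, the second one is. So each $g(t,\cdot)$ is an injective immersion.
Moreover $g(t,y)=0$ exactly when $y=\psi(t)$. Hence
$\widetilde g(\Delta^2)$ contains $K\times\{0\}$, and $\widetilde g(\cD^2)$
lies in the complement $V$ of $(\C\setminus U)\times\{0\}$.

Let $Z$ be the graph of $(\psi,0)$ over $D$, let $\Lambda=\id$, and let
$\Theta(t,y,\nu)=(t,h,yh+\nu)$. Since $p$ has no zeros in $D$ we have
$\Theta\in\Gc$, and $\Theta(Z)=D\times\{0\}$. Lemma \ref{core} gives a
Fatou-Bieberbach domain in $\C^3$ which contains $K\times\{0\}$ and omits
$(\C\setminus U)\times\{0\}$. $\hfill\square$

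\medskip

\emph{Proof of Theorem \ref{slice} for $m\geq2$}: Put
$d=\lfloor3m/2\rfloor+1$ and $N=2d+2$, so that $n=2d+3\leq3m+5$. Let
$Z=\emptyset$. This time we place $\C^m$ in the fiber $t=0$, as
$\{0\}\times\C^m\times\{0\}$.

By Eliashberg-Gromov \cite{EG} and Sch\"urmann \cite{Sc} there is a proper
holomorphic embedding $\phi:U\to\C^d$. Let $Y=\phi(U)$. After scaling we have
$\phi(K)\subset\Delta^d$. By Cartan's theorems there are an entire map
$G_0:\C^d\to\C^m$ with $G_0\circ\phi=\id$, and finitely many entire functions
$h_i$ vanishing on $Y$ which generate its ideal sheaf on $\Delta_2^d$. Let
$G_1:\C^d\to\C^k$ be the map whose components are all the $h_i$ and all the
products $h_iy_j$. Then $(G_0,G_1)$ is an injective immersion on $\Delta_2^d$.
Indeed, $G_1$ vanishes exactly on $Y$, and off $Y$ it determines $y$ by
$y_j=(h_iy_j)/h_i$. On $Y$ the kernel of $dG_1$ is $TY$, and $G_0|_Y$ is an
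injective immersion.

For a linear map $L:\C^k\times\C^d\to\C^N$ put
$$
g_\tau(y)=(G_0(y),0)+L(G_1(y),\tau y),\qquad\tau\in\C.
$$
We claim that for almost every $L$:
\begin{itemize}
\item[(a)] each $g_\tau$ is an injective immersion on $\Delta_2^d$;
\item[(b)] $g_0(y)\notin\C^m\times\{0\}$ for $y\in\Delta_2^d\setminus Y$;
\item[(c)] $L(0,\cdot)$ is injective.
\end{itemize}
To prove (a), consider $(\tau,y,y')$ with $y\neq y'$. If the vector
$(G_1(y)-G_1(y'),\tau(y-y'))$ is zero, then $G_0(y)\neq G_0(y')$, and so
$g_\tau(y)\neq g_\tau(y')$ for every $L$. Otherwise the equation
$g_\tau(y)=g_\tau(y')$ imposes $N$ independent affine conditions on $L$. There
are only $2d+1<N$ parameters, so the bad $L$ form a set of measure zero. The
same count applies to the equation $dg_\tau(y)v=0$ with $v\neq0$. In (b) there
are $N-m$ conditions and $d<N-m$ parameters, and (c) is clear.

Fix such an $L$ and put $g(t,y)=g_{Rt}(y)$, where $R>0$ is to be chosen. By (c)
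there is a linear isomorphism $J:\C^d\times\C^{N-d}\to\C^N$ such that
$$
g(t,y)=J\big(Rty+g'(y),\,g''(y)\big),
$$
with $g'$ and $g''$ entire and independent of $R$. Thus
$\widetilde g(t,y)=\Theta(\Lambda(t,y,0))$, where
\begin{align*}
\Theta(t,y,\nu)&=\big(t,\,J(Rty,\nu)\big),\\
\Lambda(t,y,\nu)&=\big(t,\ y+g'(y)/(Rt),\ \nu+g''(y)\big).
\end{align*}
We have $\Theta\in\Gc$. The map $\Lambda$ is the shear
$\nu\mapsto\nu+g''(y)$, which belongs to $\Gc$, followed by a fibered map which
tends to the identity locally uniformly on $D\times\C^N$ as $R\to\infty$. Apply
Lemma \ref{near} to the product of $\partial\Delta$ and a large closed
polydisk. It shows that $\Lambda$ is admissible at $M_0$ for large $R$.

For $x\in U$ we have $\widetilde g(0,\phi(x))=(0,x,0)$. So
$\widetilde g(\Delta^{1+d})$ contains $\{0\}\times K\times\{0\}$, and by (b)
the set $\widetilde g(\cD^{1+d})$ lies in the complement $V$ of
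$\{0\}\times(\C^m\setminus U)\times\{0\}$. Lemma \ref{core} gives the required
domain. $\hfill\square$

\medskip

\emph{Proof of Theorem \ref{stable}}: Take $d=m$, $N=2m$ and $Z=\emptyset$.
Replacing $f(y)$ by $f(sy)$ with $s<1$ close to $1$, we may assume that $f$ is
injective and holomorphic near $\cD^m$. Write
$\widetilde f(t,y,w)=(t,f(y),w)$, and put
\begin{gather*}
F(t,y,\nu)=(t,f(y),ty+\nu),\\
\Theta(t,y,\nu)=(t,\nu,ty),\qquad\Lambda(t,y,\nu)=(t,y,\nu+f(y)).
\end{gather*}
Then $F$ is injective and fibered, $\Theta\in\Gc$, and $F=\Theta\circ\Lambda$
on $\{\nu=0\}$. Replacing $f$ by its Taylor polynomials shows that $\Lambda$ is
admissible at $M_0$. Fix $\epsilon\in(0,1)$ as in Lemma \ref{tube}. For each
$r<1$, Lemma \ref{extend} approximates $F_\epsilon$ on
$\Delta_r^n$ by injective maps on $\Omega_0$, and $(*)$ approximates the
identity on compact subsets of $\Delta_r^n$ by biholomorphisms
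$\C^n\to\Omega_0$. Composing, we see that $F_\epsilon$ is a locally uniform
limit on $\Delta^n$ of injective entire maps.

Now $F_\epsilon=\widetilde f\circ T$, where
$T(t,y,\nu)=(t,y,ty+\epsilon\nu)$ is an automorphism of $\C^n$. So
$\widetilde f$ is such a limit on $T(\Delta^n)$, which contains
$\Delta_{\epsilon/2}\times\Delta^m\times\Delta_{\epsilon/2}^m$. The dilations
$(t,y,w)\mapsto(\lambda t,y,\lambda w)$ commute with $\widetilde f$.
Conjugating by them gives the approximation on every compact subset of
$\C\times\Delta^m\times\C^m$. $\hfill\square$

\end{document}
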